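\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Fix-Free Coding and Kraft Conditions:\\
The $3/4$ Conjecture for Long Codewords and for Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $3/4$ conjecture of Ahlswede, Balkenhol, and Khachatrian states that
every length distribution with Kraft sum at most $3/4$ is realized by a
fix-free code. It is shown that there is an absolute constant $N$ such
that the conjecture holds whenever $q^L\ge N$, where $q$ is the alphabet
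size and $L$ is the shortest prescribed length. The number of distinct
lengths, their spacing, and their multiplicities are unrestricted. In
particular, the conjecture is true in full for all but finitely many
alphabet sizes. Over every alphabet, including the binary one, it is true
once the shortest length exceeds a constant. The value $3/4$ is best
possible in both statements.
\end{abstract}

\begin{IEEEkeywords}
Fix-free codes, Kraft inequality, Random matchings, Variable-length codes.
\end{IEEEkeywords}

\section{Introduction}

A stream that is encoded with a prefix-free code can be parsed from its
beginning. If the code is also suffix-free, the stream can be parsed from
its end as well, so a decoder that meets an error can recover the data
behind it by working backward. Such codes are called \emph{fix-free}
(also bifix, or reversible). They go back to
Sch\"utzenberger~\cite{Schutz} and to Gilbert and Moore~\cite{GM}, and
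they are used in video coding~\cite{TWM}, \cite{Survey}.

The possible codeword lengths of a prefix-free code are described by the
Kraft inequality. A basic question is what replaces this inequality when
the code must have more structure. Roth and Siegel~\cite{RS} answered it
for exhaustive prefix-free lists with prescribed parities, which arise in
constrained coding: one condition has to be added for each length. For
fix-free codes the question has been open since 1996, when Ahlswede,
Balkenhol, and Khachatrian~\cite{ABK} conjectured that a Kraft sum of at
most $3/4$ is sufficient in the binary case. Harada and
Kobayashi~\cite{HK} extended the conjecture to all alphabets.

It was shown in~\cite{ABK} and~\cite{HK} that $1/2$ is sufficient and that
no constant above $3/4$ is. Yekhanin~\cite{Yek} raised $1/2$ to $5/8$ for
binary codes. The value $3/4$ has been reached only for length
distributions of special forms. These include distributions in which each
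length is at least twice the previous one~\cite{ABK}, those whose
multiplicities are bounded in terms of the shortest length~\cite{KZ}, and
certain distributions with much of their weight on two adjacent shortest
lengths (see~\cite{DS}, \cite{Survey}). The case of two distinct lengths
was settled in~\cite{HK}. Three lengths were settled by Congero and
Zeger~\cite{CZ} for binary codes, and recently by Gao and Shan~\cite{GS}
for all alphabets.

In this work, we prove the conjecture for every length distribution whose
shortest length $L$ satisfies $q^L\ge N$, where $q$ is the alphabet size
and $N$ is an absolute constant. For $q\ge N$ this is the whole
conjecture. For smaller alphabets, the distributions that contain a
codeword shorter than $\log_q N$ remain open. Our main result is somewhat
stronger than the conjecture in this range. As in~\cite{RS}, it has one
condition for each length, and it allows Kraft sums slightly above $3/4$.

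Section~\ref{sec:basic} collects the elementary facts that we need.
The occurrences of the words of a fix-free code within a sequence match
starting positions with ending positions, and in Section~\ref{sec:model}
we study an idealized random matching of this kind. In
Section~\ref{sec:codes} we show that its statistics can be reproduced by
an actual code. The main result is proved in Section~\ref{sec:main}. Since
the conjecture is tight, approximation alone cannot prove it. It turns
out, however, that at most one length leaves no room for error, and much
of that section is devoted to this length.

\section{Fix-free codes and their extensions}
\label{sec:basic}

Let $\Sigma$ be an alphabet of size $q\ge2$. By a \emph{code} we mean a
finite set $\C$ of nonempty words over $\Sigma$. It is \emph{fix-free} if
none of its words is a prefix or a suffix of another. We write $\C_\ell$
and $\C_{<\ell}$ for the sets of words in $\C$ of length $\ell$ and of
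length less than $\ell$. The \emph{length distribution} of $\C$ is
$(|\C_\ell|)_{\ell\ge1}$, and its \emph{Kraft sum} is
$\K(\C)=\sum_{u\in\C}q^{-|u|}$.

Suppose that all the words of $\C$ are shorter than $m$. A word in
$\Sigma^m$ is \emph{available} if it has neither a prefix nor a suffix in
$\C$. Adding any set of available words to a fix-free code keeps it
fix-free. For $x$ uniformly distributed over $\Sigma^m$, let
\begin{align*}
\Delta_m(\C)&=\Pr\{x\text{ has a prefix in $\C$ but no suffix in $\C$}\},\\
\omega_m(u,v)&=\Pr\{x\text{ begins with $u$ and ends with $v$}\}.
\end{align*}
Part~(a) of the next lemma is a standard count (see, e.g.,
\cite[\S II]{GS}).

\begin{lemma}
\label{lem:basic}
Let $\C$ and $\C'$ be codes whose words are shorter than $m$.
\begin{itemize}
\item[(a)] If $\C$ is fix-free, then the fraction of available words in
$\Sigma^m$ is $1-\K(\C)-\Delta_m(\C)$, and
\begin{equation}
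\label{eq:Delta}
\Delta_m(\C)=\K(\C)-\sum_{u,v\in\C}\omega_m(u,v).
\end{equation}
\item[(b)] $|\Delta_m(\C)-\Delta_m(\C')|\le
\K(\C\setminus\C')+\K(\C'\setminus\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ and $S$ be the events that $x$ has a prefix, respectively a
suffix, in $\C$. For a fix-free code, $\Pr(P)=\Pr(S)=\K(\C)$ and
$\Pr(P\cap S)=\sum_{u,v}\omega_m(u,v)$, which gives~(a). Adding a word $u$
to any code enlarges each of $P$ and $S$ by an event of probability at
most $q^{-|u|}$. The first change can only raise $\Pr(P\setminus S)$ and
the second can only lower it, which gives~(b).
\end{proof}

\begin{example}[\cite{ABK}, \cite{HK}]
\label{ex:tight}
If $|u|+|v|\le m$ then $\omega_m(u,v)=q^{-|u|-|v|}$. Hence, when the words
of a fix-free code $\C$ have length at most $m/2$, the available fraction
is exactly $(1-\K(\C))^2$. In particular, no fix-free code has
$\lfloor q^\ell/2\rfloor$ words of length $\ell$ and
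$\lceil q^\ell/2\rceil^2+1$ words of length $2\ell$. The Kraft sum of this
distribution is at most $3/4+2q^{-2\ell}$. So the value $3/4$ cannot be
increased for any $q$, however long the codewords are required to
be.\qed
\end{example}

\section{A two-round matching model}
\label{sec:model}

A \emph{window} is a set of integers $(i,j]=\{i+1,\dots,j\}$ with $i<j$.
It has \emph{left end} $i$, \emph{right end} $j$, and length $j-i$. We
regard left ends and right ends as the two sides of a bipartite graph
whose edges are the windows. A code is fix-free if and only if, for every
$x\in\Sigma^{\mathbb Z}$, the windows $(i,j]$ for which $x_{(i,j]}$ is a
codeword form a matching. In this section we set words aside and construct
a random matching from independent choices. Throughout the paper,
\[
\eta=10^{-5}.
\]

\subsection{Definition of the model}

A \emph{profile} is a pair $(t,t')$ of nonnegative real sequences
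$(t_\ell)_{\ell\ge1}$ and $(t'_\ell)_{\ell\ge1}$, each with finite support
and with sum at most $1-\eta$, such that $\ell\le n$ whenever
$t_\ell t'_n>0$. Assign to each left end $i$ a random variable $\tau_i$
and to each right end $j$ a random variable $\sigma_j$. These variables
are independent, with
\[
\Pr\{\tau_i=\ell\}=t_\ell,\qquad\Pr\{\sigma_j=\ell\}=t'_\ell,
\]
and with the remaining probability on the value $\infty$. Windows are then
\emph{accepted} in two rounds, in the manner of the request--grant rounds
that are used in switch scheduling~\cite{AOST}.
\begin{itemize}
\item[(R1)] Each left end $i$ with $\tau_i<\infty$ proposes the window
$(i,i+\tau_i]$ to its right end. Each right end accepts the shortest
window proposed to it. A right end that receives no proposal is
\emph{idle}.
\item[(R2)] Each idle right end $j$ with $\sigma_j<\infty$ proposes the
window $(j-\sigma_j,j]$ to its left end. Each left end that was not
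matched in~(R1) accepts the shortest window proposed to it, if any.
\end{itemize}
The accepted windows form a matching whose distribution is shift
invariant. Let $\lambda_\ell$ be the probability that $(0,\ell]$ is
accepted. For $\ell,n<m$, let $J_m(\ell,n)$ be the probability that both
$(0,\ell]$ and $(m-n,m]$ are accepted. In analogy with~\eqref{eq:Delta},
put
\[
\Delta_m=\sum_{\ell<m}\lambda_\ell-\sum_{\ell,n<m}J_m(\ell,n).
\]

\subsection{Attainable acceptance probabilities}

The next theorem says that the model can follow a prescribed sequence
until its sum is almost $3/4$, and that $\Delta_m$ is by then well below
$1/4$.

\begin{theorem}
\label{thm:model}
Let $(\kappa_\ell)_{\ell\ge1}$ be a nonnegative sequence with finite
support and with sum at most $0.751$. There is a profile with
$\lambda_\ell\le\kappa_\ell$ and $t_\ell+t'_\ell\le6\kappa_\ell/\eta$ for
all $\ell$, such that either $\lambda_\ell=\kappa_\ell$ for all $\ell$, or
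there are lengths $r\le s$ for which the following hold.
\begin{itemize}
\item[(a)] $\lambda_\ell=\kappa_\ell$ for $\ell<s$, \
$t_\ell=t'_\ell=0$ for $\ell>s$, and $\sum_\ell\lambda_\ell\ge0.7425$.
\item[(b)] $\Delta_m\le0.242$ for every $m>r$.
\item[(c)] $t'_\ell=0$ and
$t_\ell=\kappa_\ell/(1-\sum_{i<\ell}\kappa_i)$ for $\ell<r$.
\end{itemize}
\end{theorem}

For $j\ge1$, let $X_j$ be the indicator of the event that some left end
$i\ge1$ proposes to the right end $j$. These indicators are independent of
$\tau_0$ and of the variables $\sigma_j$, and
$\Pr\{X_j=0\}=\prod_{\ell<j}(1-t_\ell)$. The proof of the theorem uses the
following instance of the negative dependence of balls in bins~\cite{DR}.

\begin{lemma}
\label{lem:negative}
If $f$ is a nondecreasing function of finitely many $X_j$ with $j\ne m$,
then $\E[f\mid X_m=0]\ge\E f$. Equivalently, $f$ and $X_m$ have
nonpositive covariance.
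\end{lemma}

\begin{proof}
For each $i\ge1$ with $\tau_i=m-i$, draw $\tau_i$ again, independently,
conditioned on $\tau_i\ne m-i$. The resulting variables have the
conditional distribution given $X_m=0$, and no $X_j$ with $j\ne m$ has
decreased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $A_m$ be the event that no window $(0,\ell]$ with $\ell<m$ is
accepted, and let $a_m=\Pr(A_m)=1-\sum_{\ell<m}\lambda_\ell$. We choose
the profile in order of increasing length, keeping
$\lambda_\ell\le\kappa_\ell$. Thus $a_m\ge0.249$ for all $m$.

\emph{The first round.}
The window $(0,\ell]$ is accepted in~(R1) if and only if $\tau_0=\ell$ and
$X_\ell=0$. As long as $t'$ vanishes below $\ell$, it follows by induction
that $a_\ell=\prod_{i<\ell}(1-t_i)$ and that this event has probability
$t_\ell a_\ell$. Set $t_\ell=\kappa_\ell/a_\ell$ for $\ell=1,2,\dots$, as
long as the sum of these values does not exceed $1-\eta$. If it never
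does, we are done, with $t'=0$. Otherwise let $r$ be the first length at
which it would. Choose $t_r$ so that $\sum_{\ell\le r}t_\ell=1-\eta$, and
set $t_\ell=0$ for $\ell>r$ and $t'_\ell=0$ for $\ell<r$. This gives~(c).
Write $p=a_r$. A right end is idle with probability
\begin{equation}
\label{eq:b}
b=p(1-t_r)=\prod_\ell(1-t_\ell)
\le\exp\Bigl(-1+\eta-\frac12\sum_\ell t_\ell^2\Bigr)<0.368 .
\end{equation}

\emph{The second round.}
For $m\ge r$, the window $(0,m]$ is accepted in~(R2) with probability
$t'_mc_m$, where
\[
c_m=\Pr\bigl(A_m\cap\{\tau_0\ne m\}\cap\{X_m=0\}\bigr)
\]
does not depend on $t'_m,t'_{m+1},\dots$. The event $A_m$ requires that a
proposal $(0,\tau_0]$ shorter than $m$ be rejected, and that every right
end $j\in(0,m)$ with $\sigma_j=j$ receive a proposal in~(R1). Given
$\tau_0$ and the $\sigma_j$, its indicator is therefore a nondecreasing
function of $X_1,\dots,X_{m-1}$. Lemma~\ref{lem:negative} yields
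\begin{equation}
\label{eq:c}
c_r\ge(p-t_r)p,\qquad c_m\ge a_mb\quad(m>r).
\end{equation}
Since $p-t_r\ge\Pr\{\tau_0=\infty\}=\eta$ and $b\ge0.249$, we have
$c_m\ge\eta/5$ for all $m\ge r$.

For $m=r,r+1,\dots$, choose $t'_m$ so that $\lambda_m=\kappa_m$, as long
as the sum of these values does not exceed $1-\eta$. If it would, let $s$
be the first such length, choose $t'_s$ so that the sum equals $1-\eta$,
and set $t'_m=0$ for $m>s$. In either case
$t_\ell+t'_\ell\le(5+5/\eta)\kappa_\ell\le6\kappa_\ell/\eta$. If there is
no such $s$ we are done, so assume that there is.

\emph{Proof of~(a).}
Only the last claim needs proof. Put $z=1-t'_r$. From~\eqref{eq:c} and
the identity $b-(p-t_r)p=p(1-p)$ we get
\[
a_{r+1}=b-(1-z)c_r\le zb+(1-z)p(1-p)\le zb+\frac{1-z}4 .
\]
For $m>r$ we have $a_{m+1}\le a_m(1-bt'_m)$, and
$\sum_{m>r}t'_m=z-\eta$. Hence
\begin{equation}
\label{eq:num1}
1-\sum_\ell\lambda_\ell\le
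e^{\eta}\Bigl(zb+\frac{1-z}4\Bigr)e^{-bz}.
\end{equation}
The right-hand side is less than $0.2575$ (Appendix~\ref{app:num}).

\emph{Proof of~(b).}
Let $m>r$. The quantity $\Delta_m$ is the probability that $A_m$ occurs
and the right end $m$ is matched by a window shorter than $m$. This right
end is matched in~(R1) if and only if $X_m=1$. Let $M$ be the event that
it is matched in~(R2) by a window shorter than $m$, so that
$\Pr(M)=b-a_m$. By~\eqref{eq:c},
\begin{equation}
\label{eq:split}
\Delta_m=a_m-c_m+\Pr(A_m\cap M)\le a_m(1-b)+\Pr(A_m\cap M).
\end{equation}
If $b\le0.32$, then bounding the last term by $\Pr(M)$ gives
$\Delta_m\le b(1-a_m)\le0.32\cdot0.751<0.242$.

Suppose that $b>0.32$. The event $M$ does not depend on $\tau_0$. Indeed,
a right end that may propose to a left end $i\ge1$ is at least $i+r$, so
it cannot receive a proposal from $0$; and in~(R1) a proposal from $0$
never displaces one from $i\ge1$. Given all the variables other than
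$\tau_0$, the left end $0$ remains unmatched in~(R1) with probability
\[
Z=\eta+\sum_\ell t_\ell X_\ell,\qquad\text{where }\E Z=b .
\]
Therefore
$\Pr(A_m\cap M)\le\E[Z\,\one_M]\le(1-b)\Pr(M)+\E(Z-1+b)^+$,
and~\eqref{eq:split} gives
\[
\Delta_m\le b(1-b)+\E(Z-1+b)^+ .
\]
Hoeffding's lemma~\cite{Hoef} states that $\E e^{Y-\E Y}\le e^{c^2/8}$
when $Y$ takes values in an interval of length $c$. Combining it with
repeated use of Lemma~\ref{lem:negative}, we get
\[
\E e^{8(Z-b)}\le\prod_\ell\E e^{8t_\ell(X_\ell-\E X_\ell)}
\le\exp\Bigl(8\sum_\ell t_\ell^2\Bigr).
\]
We now use $y^+\le e^{8y-1}/8$ and bound $\sum_\ell t_\ell^2$ by means
of~\eqref{eq:b}. The result is
\begin{equation}
\label{eq:num2}
\Delta_m\le b(1-b)+\frac18\exp\bigl(16(b-\ln b)-25+16\eta\bigr),
\end{equation}
which is less than $0.242$ for $0.32\le b\le0.368$
(Appendix~\ref{app:num}).
\end{proof}

\begin{remark}
The numerical values matter only through the inequality
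$0.242+(0.75-0.7425)<1/4$. By Lemma~\ref{lem:basic}, it means that the
words that are still missing after the two rounds can be added greedily.
Note also that part~(b) makes no claim for $m=r$. This is the length at
which the tight case of Example~\ref{ex:tight} can occur.\qed
\end{remark}

\section{From matchings to codes}
\label{sec:codes}

In this section we show that the model is approximated by a fix-free code,
uniformly over all lengths. Let $x$ be uniformly distributed over
$\Sigma^{\mathbb Z}$, and fix a function $\varphi:\Sigma\to[0,1]$. A
\emph{test} is a (possibly empty) product of factors, each of the form
$\varphi(x_i)$ or $\one\{x_i=x_j\}$. Its \emph{order} is the number of
factors.

\begin{theorem}
\label{thm:realize}
For every $\varepsilon\in(0,1)$ there are $\gamma\in(0,1/6]$ and $N_1$,
depending only on $\varepsilon$, with the following property. Let
$q^L\ge N_1$, let $(t,t')$ be a profile that vanishes at all lengths below
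$L$, and write $w_\ell=t_\ell+t'_\ell+q^{-\gamma\ell}$. Then there is a
fix-free code $\D$, with $\D_\ell=\emptyset$ whenever $t_\ell+t'_\ell=0$,
such that for all $\ell,n<m$ and all tests $g$ of order at most
$1/\varepsilon$,
\begin{align}
\bigl|\E[g\cdot\one\{x_{(0,\ell]}\in\D\}]-\lambda_\ell\,\E g\bigr|
&\le\varepsilon w_\ell,\label{eq:one}\\
\bigl|\E[g\cdot\one\{x_{(0,\ell]}\in\D,\;x_{(m-n,m]}\in\D\}]
-J_m(\ell,n)\,\E g\bigr|&\le\varepsilon w_\ell w_n.\label{eq:two}
\end{align}
\end{theorem}

We first restate the model. A \emph{site} is a window of a length $\ell$
with $t_\ell+t'_\ell>0$, together with a color, red or blue. For a site
$e$ of length $\ell$, put
\[
\theta_e=\frac{t_\ell}{1-\sum_{i<\ell}t_i}\ \text{ if $e$ is red},\qquad
\theta_e=\frac{t'_\ell}{1-\sum_{i<\ell}t'_i}\ \text{ if $e$ is blue},
\]
and let $\hat\theta_e=\theta_e+q^{-\gamma\ell}\le w_\ell/\eta$. Given any
set of \emph{marked} sites, let $\tau_i$ be the length of the shortest
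marked red site with left end $i$, and let $\sigma_j$ be the length of the
shortest marked blue site with right end $j$ (or $\infty$ if there is
none). In the \emph{ideal marking}, each site $e$ is marked independently
with probability $\theta_e$. This gives exactly the model of
Section~\ref{sec:model}.

A \emph{word marking} is defined by two codes $\mathcal R$ and
$\mathcal B$. A red (respectively, blue) site with window $(i,j]$ is
marked if $x_{(i,j]}$ is in $\mathcal R$ (respectively, $\mathcal B$).
Let $\xi_e$ be the indicator that $e$ is marked. For a finite set $h$ of
sites, we write $\xi_h$, $\theta_h$, and $\hat\theta_h$ for the respective
products over $e\in h$. The next lemma provides a word marking in which
any bounded number of sites are nearly independent.

\begin{lemma}
\label{lem:marks}
Let $R$ be a positive integer and let $\gamma=1/(6R)$. If $q^L$ is
sufficiently large in terms of $R$ and $\varepsilon$, then there is a word
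marking, which never marks a site with $\theta_e=0$, such that
\begin{equation}
\label{eq:marks}
\bigl|\E[g\,\xi_h]-\theta_h\,\E g\bigr|\le Rq^{-L/6}\,\hat\theta_h
\end{equation}
for every set $h$ of at most $R$ sites and every test $g$ of order at most
$1/\varepsilon$.
\end{lemma}

\begin{proof}
We choose $\mathcal R_\ell$ and $\mathcal B_\ell$ in order of increasing
$\ell$. Our aim is that, whenever $h'$ is the set of the longest sites in
$h$ and their length is $\ell$,
\begin{equation}
\label{eq:top}
\bigl|\E[g\,\xi_h]-\theta_{h'}\E[g\,\xi_{h\setminus h'}]\bigr|
\le q^{-\ell/3}.
\end{equation}
With the shorter words fixed, place each word of $\Sigma^\ell$ in
$\mathcal R$ and in $\mathcal B$ independently, with the respective
probabilities $\theta_e$. Two distinct windows of length $\ell$ carry the
same word of $x$ with probability $q^{-\ell}$, even when they overlap.
Hence the mean of $\E[g\,\xi_h]$ over the random choice is within
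$R^2q^{-\ell}\le q^{-\ell/3}/2$ of
$\theta_{h'}\E[g\,\xi_{h\setminus h'}]$.

McDiarmid's inequality~\cite{McD} states that a function of $n$
independent variables, each of which affects it by at most $c$, deviates
from its mean by $y$ or more with probability at most
$2\exp(-2y^2/(nc^2))$. Here there are $q^\ell$ words, and the choices for
one word affect $\E[g\,\xi_h]$ by at most $Rq^{-\ell}$.
So~\eqref{eq:top} fails with probability at most
$2\exp(-q^{\ell/3}/(2R^2))$.

A pair $(h,g)$ involves at most $R\ell+2/\varepsilon$ coordinates of $x$,
and closing the gaps between these coordinates does not
change~\eqref{eq:top}. Thus only $(\ell+1)^c$ pairs need to be considered,
where $c$ depends only on $R$ and $\varepsilon$. As
$\ell\le\log_2q^\ell$, the total failure probability is less than $1$ when
$q^\ell$ is large. So a suitable choice exists at every length.

Finally, $\hat\theta_h\ge q^{-\gamma\ell R}=q^{-\ell/6}$, so the
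right-hand side of~\eqref{eq:top} is at most $q^{-L/6}\hat\theta_h$.
Induction on $|h|$ now bounds the left-hand side of~\eqref{eq:marks} by
$|h|\,q^{-L/6}\hat\theta_h$.
\end{proof}

To pass from~\eqref{eq:marks} to the accepted windows we truncate
inclusion--exclusion, as is customary when working with limited
independence~\cite{EGLNV}.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We will choose integers $R_0\ge5$ and $\rho$, in this order, and then
$N_1$. Take the word marking of Lemma~\ref{lem:marks} with $R=R_0+\rho$,
and write $\delta=Rq^{-L/6}$. We may assume that $\delta\le1$ and that
$2\sum_{\ell\ge L}q^{-\gamma\ell}\le1$. The sum of $\hat\theta_e$ over the
sites at any one end is then at most $\Theta=2/\eta+1$, and in both
markings $\E\xi_h\le2\hat\theta_h$ when $|h|\le R$.

\emph{The code.}
For a code $\mathcal X$, let $\mathrm{pre}(\mathcal X)$ (respectively,
$\mathrm{suf}(\mathcal X)$) be the set of its words that have no proper
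prefix (respectively, suffix) in $\mathcal X$. Let
$\mathcal T=\mathrm{pre}(\mathcal R)$, and let $\mathcal T'$ consist of
the words in $\mathrm{suf}(\mathcal B)$ that have no suffix in
$\mathcal T$. Let $\D$ consist of $\mathrm{suf}(\mathcal T)$ and of the
words in $\mathrm{pre}(\mathcal T')$ that have no prefix in
$\mathrm{suf}(\mathcal T)$. No word of $\mathcal R$ is longer than a word
of $\mathcal B$. Hence the windows proposed in~(R1) and~(R2) are the
occurrences in $x$ of words of $\mathcal T$ and $\mathcal T'$, and the
accepted windows are the occurrences of words of $\D$. These form a
matching for every $x$, so $\D$ is fix-free.

\emph{Reduction to neighborhoods.}
Let $F$ be a set of one or two sites. Let $\mathcal A$ be the event that
the window of each red site in $F$ is accepted in~(R1) and that of each
blue site in $F$ is accepted in~(R2). This event implies $\xi_F=1$. Write
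$\Pr^*$ for probability under the ideal marking. By summing over the
colors, it suffices to show that
\begin{equation}
\label{eq:goal}
\bigl|\E[g\,\one_{\mathcal A}]-{\textstyle\Pr^*}(\mathcal A)\,\E g\bigr|
\le\tfrac14\varepsilon\eta^2\,\hat\theta_F .
\end{equation}
Let $V$ be the set of ends of the sites in $F$. In the multigraph formed
by the marked sites, let $H$ be the set of sites that have an end within
distance $2$ of $V$. For a left end $i\in V$, the set $H$ determines
$\tau_i$, the values $\sigma_j$ at the neighbors $j$ of $i$, and the
values $\tau_{i'}$ at their neighbors. So $H$ determines which window is
accepted at $i$, and hence whether $\mathcal A$ occurs.

\emph{Large neighborhoods.}
Every site of $H$ is the last one in a walk that starts in $V$ and
consists of at most three distinct marked sites. Each step of such a walk
uses either one of the at most two sites of $F$ or another site, and the
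other sites have total weight $\hat\theta$ at most $\Theta$. Therefore, in
both markings,
\[
\E[\xi_F|H|]\le24(\Theta+2)^3\,\hat\theta_F .
\]
By Markov's inequality we can choose $R_0$, depending only on
$\varepsilon$, so that the event $\{\xi_F=1,\ |H|>R_0\}$ has probability
at most $\varepsilon\eta^2\hat\theta_F/16$ in both markings.

\emph{Small neighborhoods.}
Let $h\supseteq F$ be a possible value of $H$ with $|h|\le R_0$. Let
$\mathcal N$ be the set of sites outside $h$ that have an end within
distance $2$ of $V$ in the multigraph $h$. Then
\[
\one\{H=h\}=\xi_h\prod_{e\in\mathcal N}(1-\xi_e),\qquad
\sum_{e\in\mathcal N}\hat\theta_e\le\Lambda:=2R_0\Theta .
\]
By the Bonferroni inequalities,
\[
\Bigl|\prod_{e\in\mathcal N}(1-\xi_e)-
\sum_{h'\subseteq\mathcal N,\;|h'|<\rho}(-1)^{|h'|}\xi_{h'}\Bigr|
\le\sum_{h'\subseteq\mathcal N,\;|h'|=\rho}\xi_{h'} .
\]
Apply this in both markings, and compare the truncated sums term by term
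using~\eqref{eq:marks}. Since
$\sum_{|h'|=j}\hat\theta_{h'}\le\Lambda^j/j!$, we obtain
\[
\bigl|\E[g\,\one\{H=h\}]-{\textstyle\Pr^*}\{H=h\}\,\E g\bigr|
\le\hat\theta_h\bigl(\delta e^\Lambda+3\Lambda^\rho/\rho!\bigr).
\]
The sites of $h\setminus F$ can be ordered so that each one meets $V$ or
an earlier site. So the sum of $\hat\theta_h$ over all such $h$ is at most
$(1+\Lambda)^{R_0}\hat\theta_F$. Choose $\rho$, and then $N_1$, so that
\[
(1+\Lambda)^{R_0}\bigl(\delta e^\Lambda+3\Lambda^\rho/\rho!\bigr)
\le\varepsilon\eta^2/8 .
\]
Summing over the values $h$ for which $\mathcal A$ occurs, and adding the
two bounds for large neighborhoods, gives~\eqref{eq:goal}.
\end{proof}

\section{Kraft conditions for fix-free codes}
\label{sec:main}

We can now state the main result of this work.

\begin{theorem}
\label{thm:main}
There is an absolute constant $N$ for which the following holds. Let
$q\ge2$, and let $(\mu_\ell)_{\ell\ge1}$ be a nonnegative integer sequence
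with finite support such that $q^\ell\ge N$ whenever $\mu_\ell>0$. Write
$k_\ell=\mu_\ell q^{-\ell}$, and suppose that
\begin{itemize}
\item[(K1)] $\sum_\ell k_\ell\le0.7501$, and
\item[(K2)] $k_m\le\bigl(1-\sum_{\ell<m}k_\ell\bigr)^2$ for every $m\ge1$.
\end{itemize}
Then there is a $q$-ary fix-free code with length distribution
$(\mu_\ell)_{\ell\ge1}$.
\end{theorem}

Since $3/4-y\le(1-y)^2$ for all real $y$, both conditions hold when
$\sum_\ell k_\ell\le3/4$. Moreover, such a distribution prescribes fewer
than $N$ words whose length $\ell$ satisfies $q^\ell<N$. This gives the
following corollary.

\begin{corollary}
\label{cor:main}
Let $\ell_1\le\ell_2\le\dots\le\ell_n$ be positive integers with
$\sum_iq^{-\ell_i}\le3/4$.
\begin{itemize}
\item[(a)] If $q\ge N$, or more generally if $\ell_1\ge\log_qN$, then
there is a $q$-ary fix-free code with these codeword lengths.
\item[(b)] In every case, such a code exists after fewer than $N$ of the
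shortest entries are removed from the list.
\end{itemize}
\end{corollary}

The proof of the theorem occupies the next three subsections. We construct
a code with slightly too many words, select the prescribed number of words
from it, and add any missing long words greedily.

\subsection{An oversized code}
\label{sec:setup}

From now on, $O(\cdot)$ hides absolute constants (recall that $\eta$ is
fixed). We take $\varepsilon$ to be a sufficiently small absolute
constant, let $\gamma$ and $N_1$ be as in Theorem~\ref{thm:realize}, and
take $N\ge N_1$ sufficiently large in terms of $\varepsilon$ and $\gamma$.
Call a length $\ell$ \emph{used} if $\mu_\ell>0$, and let $L$ be the
smallest used length. We may assume that
$\sum_{\ell\ge L}q^{-\gamma\ell}\le\varepsilon$.

Partition $\Sigma$ into $\Sigma_0$ and $\Sigma_1$ with
$|\Sigma_1|=\lfloor q/2\rfloor$, and let $\varphi$ equal $1$ on $\Sigma_0$
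and $1-\eta/4$ on $\Sigma_1$. Put
\[
\kappa_\ell=(1+\eta)k_\ell+q^{-\gamma\ell}\ \text{ if $\ell$ is used},
\qquad\kappa_\ell=0\ \text{ otherwise}.
\]
Then $\sum_\ell\kappa_\ell\le0.751$. Take the profile given by
Theorem~\ref{thm:model} and the code $\D$ given by
Theorem~\ref{thm:realize}. This code contains only words of used lengths,
and for these lengths $w_\ell=O(\kappa_\ell)$. By~\eqref{eq:Delta},
\eqref{eq:one}, and~\eqref{eq:two},
\begin{equation}
\label{eq:approx}
\K(\D_\ell)=\lambda_\ell+O(\varepsilon\kappa_\ell),\qquad
\Delta_m(\D_{<m})=\Delta_m+O(\varepsilon)
\end{equation}
for all $\ell$ and $m$. Since $\lambda_\ell\le\kappa_\ell$, the surplus of
$\D$ is small:
\begin{equation}
\label{eq:surplus}
\sum_\ell\bigl(\K(\D_\ell)-k_\ell\bigr)^+
\le0.7501\,\eta+O(\varepsilon)\le\eta .
\end{equation}
On the other hand, if $\ell$ is used and $\lambda_\ell=\kappa_\ell$, then
\begin{equation}
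\label{eq:enough}
|\D_\ell|\ge(1-O(\varepsilon))
\bigl((1+\eta)\mu_\ell+q^{5\ell/6}\bigr)\ge\mu_\ell+1 .
\end{equation}
So if $\lambda_\ell=\kappa_\ell$ for all $\ell$, a subset of $\D$ proves
Theorem~\ref{thm:main}. We assume from now on that the second alternative
of Theorem~\ref{thm:model} holds, with lengths $r\le s$.

\subsection{The critical length}

Suppose that $r=s$, and write $m=s$ and $\omega=\omega_m$ throughout this
subsection. Condition~(K2) may hold with equality at $m$, so we need a
bound on $\Delta_m$ that has no error term.

\begin{lemma}
\label{lem:critical}
If $r=s=m$, then there is a fix-free code $\C$ that consists of $\mu_\ell$
words of each length $\ell<m$, has at most one word outside $\D$, and
satisfies $\Delta_m(\C)\le\K(\C)(1-\K(\C))$.
\end{lemma}

Call an ordered pair $(\ell,n)$ of used lengths \emph{overlapping} if
$\ell,n<m<\ell+n$, and let $\sum'$ denote summation over such pairs. Put
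\[
W=\sideset{}{'}\sum k_\ell k_n,\qquad
\Omega(\C)=\sum_{u,v\in\C:\;|u|+|v|>m}\omega(u,v).
\]
By~\eqref{eq:Delta}, a fix-free code with the multiplicities in the lemma
satisfies
\[
\Delta_m(\C)=\K(\C)(1-\K(\C))+W-\Omega(\C).
\]
So we need $\Omega(\C)\ge W$. As in~\cite{CZ}, we obtain this by averaging
over a random choice of words. A uniform choice from $\D$ might fall short
of $W$ by a small fraction. We therefore bias two symbols of each word
toward $\Sigma_0$, at positions that often coincide when words overlap,
and this gains a fixed fraction of $W$. The next two lemmas bound the loss
and provide the positions.

\begin{lemma}
\label{lem:Gamma}
For overlapping pairs, write
$J_m(\ell,n)=\kappa_\ell\kappa_n\Gamma_{\ell,n}$. Then
$|\ln\Gamma_{\ell,n}|\le4/\eta$, with $\Gamma_{\ell,n}=1$ when
$\ell+n-m<L$, and
\[
\sideset{}{'}\sum k_\ell k_n\Gamma_{\ell,n}\ge(1-O(\varepsilon))W .
\]
\end{lemma}

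\begin{proof}
Windows shorter than $m=r$ are accepted only in~(R1). Put $d=m-\ell$, and
let $t_i=0$ for $i\le0$. For $1\le i<m$, the left end $m-i$ proposes to
$m$ with probability $t_i$ and to $\ell$ with probability $t_{i-d}$. Hence
\[
J_m(\ell,n)=t_\ell t_n\prod_{i<n}(1-t_i-t_{i-d})
\prod_{n<i<m}(1-t_{i-d}).
\]
Since $\kappa_j=t_j\prod_{i<j}(1-t_i)$ for $j<m$, it follows that
\[
\Gamma_{\ell,n}=\Gamma_{\ell,n}(t)=\frac1{1-t_{n-d}}
\prod_{i<n}\frac{1-t_i-t_{i-d}}{(1-t_i)(1-t_{i-d})}.
\]
This expression equals $1$ when $n-d<L$. Regard it as a function of
$(t_1,\dots,t_{m-1})$ on the convex set given by $t_i\ge0$ and
$\sum_it_i\le1-\eta$. Each variable occurs in at most four factors, and
each factor is at least $\eta$. So the partial derivatives of
$\ln\Gamma_{\ell,n}$ are at most $4/\eta$ in absolute value. As
$\Gamma_{\ell,n}(0)=1$, we get $|\ln\Gamma_{\ell,n}|\le4/\eta$.

For $i<m$, let $\kappa^\circ_i=(1+\eta)k_i$ and
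$t^\circ_i=\kappa^\circ_i/(1-\sum_{j<i}\kappa^\circ_j)$, and let
$t^\circ_i=0$ for $i\ge m$. By Theorem~\ref{thm:model}(c), we have
$t^\circ_i\le t_i$ and $\sum_{i<m}(t_i-t^\circ_i)=O(\varepsilon)$. Thus
$\Gamma_{\ell,n}(t)\ge(1-O(\varepsilon))\Gamma_{\ell,n}(t^\circ)$. In the
model with profile $(t^\circ,0)$, Lemma~\ref{lem:negative} gives, for
every used $\ell<m$,
\[
\sum_{n<m}\kappa^\circ_n\Gamma_{\ell,n}(t^\circ)
=\Pr\{X_m=1\mid X_\ell=0\}\ge\Pr\{X_m=1\}=\sum_{n<m}\kappa^\circ_n .
\]
The terms with $n\le m-\ell$ are equal on the two sides and can be
dropped. Multiplying by $k_\ell/(1+\eta)$ and summing over $\ell$
completes the proof.
\end{proof}

\begin{lemma}
\label{lem:positions}
There are positions $\alpha_\ell\in(0,\ell]$ and
$\beta_\ell\in(m-\ell,m]$, for the used lengths $\ell<m$, such that
\[
\sideset{}{'}\sum k_\ell k_n\,\one\{\alpha_\ell=\beta_n\}\ge W/4 .
\]
\end{lemma}

The proof of Lemma~\ref{lem:positions} is given in
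Appendix~\ref{app:positions}.

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
If $W=0$, any choice of words from $\D$ will do. Suppose next that
$0<W\le q^{-m}$. Let $0$ denote a fixed symbol, and let $n$ be the largest
used length below $m$, so that $2n>m$. By~\eqref{eq:enough} we can choose
$\mu_\ell$ words from $\D_\ell\setminus\{0^\ell\}$ for each $\ell<m$.
Replace one word of length $n$ by $0^n$. The code remains fix-free, and
$\Omega(\C)\ge\omega(0^n,0^n)=q^{-m}\ge W$.

In the rest of the proof $W>q^{-m}$, and $\ell$ and $n$ range over the
used lengths below $m$.

\emph{Step 1: The bias.}
For $u\in\Sigma^\ell$, put
\[
g(u)=\varphi(u_{\alpha_\ell})\,\varphi(u_{\beta_\ell-m+\ell}),
\]
and let $\bar g_\ell$ be the average of $g$ over $\Sigma^\ell$. Let
$\chi_{\ell,n}=1+\eta^2/72$ if $\alpha_\ell=\beta_n$, and let
$\chi_{\ell,n}=1$ otherwise. For a uniform symbol and integers $i,j\ge1$,
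\[
\E\varphi^{i+j}-\E\varphi^i\,\E\varphi^j
\ge\frac{|\Sigma_0||\Sigma_1|}{q^2}\Bigl(\frac\eta4\Bigr)^2
\ge\frac{\eta^2}{72}.
\]
Factoring over the coordinates of $x$, we get
\begin{equation}
\label{eq:tilt}
\E\bigl[g(x_{(0,\ell]})\,g(x_{(m-n,m]})\bigr]
\ge\chi_{\ell,n}\,\bar g_\ell\,\bar g_n .
\end{equation}
Define $T_{\ell,n}=k_\ell k_n\Gamma_{\ell,n}\chi_{\ell,n}$. By
Lemmas~\ref{lem:Gamma} and~\ref{lem:positions},
\begin{equation}
\label{eq:gain}
\sideset{}{'}\sum T_{\ell,n}\ge(1+c_0-O(\varepsilon))W,\qquad
\text{where }c_0=\eta^2e^{-4/\eta}/288 .
\end{equation}

\emph{Step 2: The random code.}
By~\eqref{eq:one},
\[
G_\ell:=\sum_{u\in\D_\ell}g(u)
=(1+O(\varepsilon))\,\kappa_\ell\,\bar g_\ell\,q^\ell .
\]
Since $\bar g_\ell\ge1-\eta/2$, we have $(1-\varepsilon)G_\ell\ge\mu_\ell$
and $G_\ell\ge q^{\ell/2}$. For $u\in\D_\ell$, put
$\pi(u)=\mu_\ell\,g(u)/G_\ell\le1$.

Retain each word $u\in\D_{<m}$ independently with probability $g(u)$.
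Condition on the event that, for every $\ell$, the number of retained
words of length $\ell$ is within $\varepsilon G_\ell$ of $G_\ell$. By
Chebyshev's inequality, this event fails with probability at most
$\sum_\ell1/(\varepsilon^2G_\ell)$, which is at most $\varepsilon$ for
large $N$. Now let $\C_\ell$ be a uniformly chosen set of $\mu_\ell$
retained words of length $\ell$, independently for each $\ell$.

After the conditioning, a word $u$ is retained with probability at least
$g(u)-\varepsilon$, and two distinct words $u,v$ are both retained with
probability at least $g(u)g(v)-\varepsilon$. Hence, for distinct
$u\in\D_\ell$ and $v\in\D_n$,
\begin{equation}
\label{eq:inclusion}
\Pr\{u\in\C\}\ge(1-O(\varepsilon))\pi(u),\qquad
\Pr\{u,v\in\C\}\ge(1-O(\varepsilon))
\Bigl(1-\frac{\one\{\ell=n\}}{\mu_\ell}\Bigr)\pi(u)\pi(v).
\end{equation}

\emph{Step 3: Pairs of distinct lengths.}
For an overlapping pair, \eqref{eq:two}, \eqref{eq:tilt}, and the lower
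bound on $\Gamma_{\ell,n}$ give
\[
Q_{\ell,n}:=\sum_{u\in\D_\ell,\,v\in\D_n}\pi(u)\pi(v)\omega(u,v)
\ge\frac{\mu_\ell\mu_n}{G_\ell G_n}\,\kappa_\ell\kappa_n
\bigl(\Gamma_{\ell,n}\chi_{\ell,n}\bar g_\ell\bar g_n-O(\varepsilon)\bigr)
\ge(1-O(\varepsilon))T_{\ell,n}.
\]
Let $\Omega_{\ell,n}$ be the expected contribution of this pair of lengths
to $\Omega(\C)$. For $\ell\ne n$, \eqref{eq:inclusion} yields
$\Omega_{\ell,n}\ge(1-O(\varepsilon))T_{\ell,n}$.

\emph{Step 4: Pairs of equal lengths.}
For $2\ell>m$, \eqref{eq:inclusion} yields
\begin{equation}
\label{eq:equal}
\Omega_{\ell,\ell}\ge(1-O(\varepsilon))
\Bigl[\Bigl(1-\frac1{\mu_\ell}\Bigr)Q_{\ell,\ell}
+\sum_{u\in\D_\ell}(1-\pi(u))\pi(u)\omega(u,u)\Bigr].
\end{equation}
There are three cases.

\emph{Case 1: $\mu_\ell\ge1/\varepsilon$.} The first term
in~\eqref{eq:equal} already gives
$\Omega_{\ell,\ell}\ge(1-O(\varepsilon))T_{\ell,\ell}$.

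\emph{Case 2: $\mu_\ell<1/\varepsilon$ and
$q^{2\ell-m}\le\varepsilon^{-1/2}$.} For large $N$ we have
$\pi(u)\le\varepsilon$ and $2\ell-m<L$, so $\Gamma_{\ell,\ell}=1$. Write
$\omega(u,u)=q^{-m}\psi(u)$, where $\psi(u)$ is the indicator that
$u_i=u_{i+m-\ell}$ for $1\le i\le2\ell-m$. Then $g\psi$ is a test of order
at most $1/\varepsilon$, and $\E\psi=q^{m-2\ell}\ge\sqrt\varepsilon$.
Conditioning on $\psi=1$ merges the positions that are congruent modulo
$m-\ell$ into one uniform symbol. This cannot decrease the mean of $g$.
When $\alpha_\ell=\beta_\ell$, the two positions read by $g$ are distinct
and are merged. Hence
$\E[g\psi]\ge\chi_{\ell,\ell}\,\bar g_\ell\,q^{m-2\ell}$,
and~\eqref{eq:one} gives
\[
\sum_{u\in\D_\ell}\pi(u)\omega(u,u)
\ge\frac{\mu_\ell q^{\ell-m}}{G_\ell}\,\kappa_\ell
\bigl(\E[g\psi]-O(\varepsilon)\bigr)
\ge(1-O(\sqrt\varepsilon))\frac{T_{\ell,\ell}}{\mu_\ell}.
\]
So $\Omega_{\ell,\ell}\ge(1-O(\sqrt\varepsilon))T_{\ell,\ell}$.

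\emph{Case 3: $\mu_\ell<1/\varepsilon$ and
$q^{2\ell-m}>\varepsilon^{-1/2}$.} Here we use only
$\Omega_{\ell,\ell}\ge(1-O(\varepsilon))T_{\ell,\ell}
-T_{\ell,\ell}/\mu_\ell$, where
$T_{\ell,\ell}/\mu_\ell=O(k_\ell q^{-\ell})$. Over all the lengths in this
case, $\sum k_\ell^2\le W$ and
$\sum q^{-2\ell}\le2\sqrt\varepsilon\,q^{-m}\le2\sqrt\varepsilon\,W$. By
the Cauchy--Schwarz inequality, the terms $T_{\ell,\ell}/\mu_\ell$ add up
to $O(\varepsilon^{1/4}W)$.

Combining Steps 3 and 4 with~\eqref{eq:gain}, we obtain
\[
\E\,\Omega(\C)\ge\bigl(1+c_0-O(\varepsilon^{1/4})\bigr)W\ge W,
\]
since $c_0$ does not depend on $\varepsilon$. Some outcome
$\C\subseteq\D$ therefore satisfies $\Omega(\C)\ge W$.
\end{proof}

\subsection{Completing the code}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the notation of Section~\ref{sec:setup}. Suppose that a
fix-free code $\C$ consists of $\mu_\ell$ words of each length $\ell<m$.
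By Lemma~\ref{lem:basic}(a) and~(K1), at least $\mu_m$ words of length $m$
are available provided that
\begin{equation}
\label{eq:room}
\Delta_m(\C)\le0.2499 .
\end{equation}

\emph{Lengths below $s$.}
If $r<s$, use~\eqref{eq:enough} to choose any $\mu_\ell$ words from
$\D_\ell$ for each $\ell<s$. By Lemma~\ref{lem:basic}(b),
Theorem~\ref{thm:model}(b), \eqref{eq:approx}, and~\eqref{eq:surplus}, the
resulting code has $\Delta_s(\C)\le0.242+\eta+O(\varepsilon)$,
so~\eqref{eq:room} holds at $m=s$. If $r=s$, take $\C$ from
Lemma~\ref{lem:critical}. The available fraction at length $s$ is then at
least $(1-\K(\C))^2$, which is at least $k_s$ by~(K2).

\emph{Length $s$.}
Add $\mu_s$ available words, taking as many as possible from $\D_s$. Since
$\D$ is fix-free, a word of $\D_s$ can be blocked only by the one possible
word of $\C$ outside $\D$. So the blocked words of $\D_s$ have Kraft sum
at most $2q^{-L}$. As $\D$ has no words longer than $s$,
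\eqref{eq:surplus} shows that now
\[
\K(\D\setminus\C)\le\eta+3q^{-L}\le2\eta .
\]

\emph{Lengths above $s$.}
Let $m>s$, and suppose that $\C$ has been extended in any way to the
prescribed multiplicities at all lengths below $m$. By~(K1),
Theorem~\ref{thm:model}(a), and~\eqref{eq:approx},
\[
\K(\C\setminus\D)+\K(\D\setminus\C)
=\K(\C)-\K(\D)+2\K(\D\setminus\C)\le0.0076+4\eta+O(\varepsilon).
\]
Since $m>r$, we also have $\Delta_m(\D)\le0.242+O(\varepsilon)$.
Lemma~\ref{lem:basic}(b) then gives
$\Delta_m(\C)\le0.24964+O(\varepsilon)$, so~\eqref{eq:room} holds and
$\mu_m$ words of length $m$ can be added. The theorem follows by induction
on $m$.
\end{proof}

\subsection{Discussion}

By Example~\ref{ex:tight}, condition~(K2) is necessary when each used
length is at least twice the previous one. Theorem~\ref{thm:main} thus
says that, for long codewords and Kraft sums up to $0.7501$, widely spaced
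lengths are the worst case. We do not know whether~(K1) can be dropped.

We have not proved the conjecture for short codewords over small
alphabets, and in particular the binary conjecture is still open in its
full form. The constant $N$ can be computed from the proof, but it is very
large. It is needed because the number of words of each used length must
be large enough for random choices among them to concentrate. Short
codewords seem to call for an exact counterpart of
Theorem~\ref{thm:realize}. Another open direction is to find Kraft
conditions for fix-free codes in which the numbers of even and odd words
of each length are prescribed, as they are for prefix-free lists
in~\cite{RS}.

\appendices

\section{Two numerical estimates}
\label{app:num}

Consider the right-hand side of~\eqref{eq:num1} for $z\in[0,1]$ and
$b\le0.368$. Write $y=zb+(1-z)/4$. The derivative of $ye^{-bz}$ with
respect to $b$ is $z(1-y)e^{-bz}\ge0$, so we may take $b=0.368$. Then
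$bz=c(y-1/4)$ with $c=0.368/0.118$. Maximizing over all real $y$ gives
\[
ye^{-c(y-1/4)}\le\frac{e^{c/4-1}}{c}<0.2573 .
\]
After multiplication by $e^\eta$, this is still less than $0.2575$.

Next, let $f(b)$ denote the exponential term in~\eqref{eq:num2}, including
the factor $1/8$. On $[0.32,\,0.368]$ it is decreasing and larger than
$0.005$, and
\[
f''(b)\ge256\,(1/b-1)^2f(b)>700\cdot0.005>2 .
\]
Hence $b(1-b)+f(b)$ is convex on this interval. At the two endpoints it is
less than $0.2176+0.0241$ and $0.2326+0.0056$, respectively, and both
values are below $0.242$.

\section{Proof of Lemma~\ref{lem:positions}}
\label{app:positions}

For $1\le i\le m$, let $\Phi(i)=\sum_{m-i<n<m}k_n$. This function is
nondecreasing, with $\Phi(1)=0$, and
$W=\sum_{\ell<m}k_\ell\Phi(\ell)$. For each integer $j$ with
$2^{-j}\le\Phi(m)$, let $i_j$ be the smallest $i$ such that
$\Phi(i)\ge2^{-j}$.

If $\Phi(\ell)>0$, take the integer $j=j(\ell)$ with
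$\Phi(\ell)/2<2^{-j}\le\Phi(\ell)$, and set $\alpha_\ell=i_j\le\ell$.
Otherwise set $\alpha_\ell=1$.

We choose the positions $\beta_n$ at random. The real intervals
$I_n=(\Phi(m-n),\Phi(m-n+1)]$, for the used $n<m$, have lengths $k_n$ and
partition $(0,\Phi(m)]$. Pick $y_n$ uniformly from $I_n$, and let $j$ be
such that $2^{-j-1}<y_n\le2^{-j}$. Set $\beta_n=i_j$ if $i_j$ is defined,
and $\beta_n=m$ otherwise. Since $\Phi(m-n)<y_n\le2^{-j}$, we have
$\beta_n>m-n$, as required.

For each $\ell$ with $\Phi(\ell)>0$, the interval
$(2^{-j(\ell)-1},2^{-j(\ell)}]$ lies within $(0,\Phi(m)]$. Therefore
\[
\E\sum_nk_n\one\{\beta_n=\alpha_\ell\}\ge2^{-j(\ell)-1}\ge\Phi(\ell)/4 .
\]
The equality $\alpha_\ell=\beta_n$ forces the pair $(\ell,n)$ to be
overlapping. Multiplying by $k_\ell$ and summing over $\ell$ shows that
the sum in the lemma has expectation at least $W/4$, so some choice of the
$\beta_n$ attains this value.\qed

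\end{document}
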